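\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate,hyperref}

\def\R{\mathbb{R}}
\DeclareMathOperator{\sff}{II}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title[Ancient pancakes for degenerate and non-concave flows]{Ancient pancake solutions to degenerate and non-concave curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence of an $O(n)$-invariant ancient ``pancake'' solution to a 1-homogeneous curvature flow is governed by an exponent $c\in[0,\infty]$, which is read off from the speed near a cylinder. A given slab contains exactly one pancake if $c>1$ and none if $c<1$. No concavity is assumed, and the speed may vanish on cylinders. In particular, the existence and uniqueness theorem of Langford and Rengaswami needs neither inverse-concavity nor boundary regularity, and we determine exactly which inverse-concave speeds admit pancakes.
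\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a hypersurface of $\R^{n+1}$, $n\ge2$, move inwards with normal velocity $\phi(\kappa_1,\dots,\kappa_n)$, where the $\kappa_i$ are its principal curvatures and the \emph{speed} $\phi$ is symmetric, elliptic and 1-homogeneous on the positive cone. By a \emph{pancake} we mean a maximal ancient solution $\{\partial\Omega_t\}$ which is smooth and compact, has positive principal curvatures, is invariant under the action of $O(n)$ on $\hat x$, and satisfies
\[
\textstyle\bigcup_t\Omega_t=\{(x,\hat x)\in\R\times\R^n:|x|<\frac\pi2\}\,.
\]

Langford and Rengaswami \cite{LR} proved that there is exactly one pancake when $\phi$ is inverse-concave, $\phi(1,0,\dots,0)>0$, and $s\mapsto\phi(1,s,\dots,s)$ is $C^2$ up to $s=0$. We show that none of these hypotheses is necessary, and that what matters is the behaviour, as $q\to\infty$, of
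\[
g(q)\coloneqq\phi(q,1,\dots,1)\qquad\text{and}\qquad\beta(q)\coloneqq\frac{q^2g'(q)}{g(q)}\,.
\]
We say that $\phi$ has \emph{exponent} $c<\infty$ if $\beta(q)\to c$, and exponent $c=\infty$ if $q(1-g(q)/g(\mu q))\to\infty$ for every $\mu>1$. The latter holds if $\beta\to\infty$, and also whenever $\phi(1,0,\dots,0)>0$.

\begin{theorem}\label{thm:main}
Every speed with exponent $c\in(1,\infty]$ admits an $O(1)\times O(n)$-invariant pancake $\{\partial\Omega_t\}_{t<0}$ with the following properties.
\begin{enumerate}[(a)]
\item $\{\Lambda\Omega_{\Lambda^{-2}t}\}_{t<0}\to\{B_{\sqrt{-2\phi_1t}}\}_{t<0}$ smoothly as $\Lambda\to\infty$, where $\phi_1\coloneqq\phi(1,\dots,1)$.
\item The radius $\ell(t)\coloneqq\max_{\partial\Omega_t}|\hat x|$ satisfies $\int_0^{\ell(t)}\frac{s\,ds}{g(s)}\sim-t$ as $t\to-\infty$.
\item Let $x(\theta,t)$ be the $x$-coordinate of the points whose outer unit normal has $x$-component $\sin\theta$. Then, uniformly in $\theta\in[-\frac\pi2,\frac\pi2]$,
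\[
x(\theta,t)\to x_c(\theta)\coloneqq\frac\pi2\,\frac{\int_0^\theta\cos^{-1/c}\vartheta\,d\vartheta}{\int_0^{\pi/2}\cos^{-1/c}\vartheta\,d\vartheta}\quad\text{as }t\to-\infty\,.
\]
\end{enumerate}
Every pancake is a time translate of this one.
\end{theorem}

By (c), the rim converges locally in $C^1$ to a cylinder over a convex curve of width $\pi$. The curve is the Grim Reaper if $c=\infty$, and not otherwise. The threshold $c=1$ is sharp.

\begin{theorem}\label{thm:none}
If $\beta(q)\le1+O(q^{-\alpha})$ as $q\to\infty$ for some $\alpha>0$ (in particular, if $c<1$), then there is no pancake. On the other hand, when $n=2$ there is a speed with exponent $c=1$ which admits a pancake.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\phi$ be a speed and set $\psi(s)\coloneqq\phi(1,s,\dots,s)$.
\begin{enumerate}[(i)]
\item If $\psi(0)>0$, then there is a pancake.
\item If $\phi$ is inverse-concave, then there is a pancake if and only if $\beta(q)>1$ for some $q$.
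\item If $\psi\in C^{2,\alpha}([0,1])$, then there is a pancake if and only if $\psi(0)>0$ or $\psi''(0)+2\psi'(0)<0$.
\end{enumerate}
In each case the pancake is unique up to time translation.
\end{corollary}

For example, if $H_j$ denotes the $j$-th elementary symmetric polynomial, then the flow by $(H_j/H_i)^{1/(j-i)}$, $0\le i<j\le n$, has a pancake if and only if $ij<n$. So the $n$-th root of the Gauss curvature has exactly one, and the harmonic mean has none. We leave two questions open. We do not characterize existence among the speeds not covered by Theorems \ref{thm:main} and \ref{thm:none}, although our existence proof needs only the condition \eqref{eq:E} below. We also do not prove uniqueness when $c=1$ or when there is no exponent.

For mean curvature flow, a convex ancient solution sweeps out either all of space or a slab, by work of Wang \cite{Wang}. Sheng and Zhu \cite{SZ} recently extended this to flows along which $D\phi$ and $|\sff|/\phi$ are bounded. The mean curvature pancake was constructed and shown to be unique by Bourni, Langford and Tinaglia \cite{BLT}, who also found that uniqueness fails without rotational symmetry \cite{BLT2}. For degenerate speeds, the closest result we know is that of Choi, Choi and Noh \cite{CCN}, who construct a $C^{1,1}$ pancake with flat sides for the (2-homogeneous) Gauss curvature flow in $\R^3$. Risa and Sinestrari \cite{RS} construct ancient ovals without any concavity assumption.

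As in \cite{BLT,LR}, we obtain the pancake as a limit of flows out of rotated Angenent ovals, and we make constant use of the fact that the profile curvature dominates the rotational one. Those papers then rely on the differential Harnack inequality \cite{Andrews} and on a fine expansion of $\ell(t)$, neither of which is available to us. Instead, we control the faces by a barrier attached to the rim and, when $c<\infty$, by a variant of Smoczyk's scaling quantity \cite{Smoczyk}. This yields (c) for an arbitrary pancake, after which Sturm's theorem gives uniqueness and reflection symmetry at once.

\section{Preliminaries}

\subsection{Flow speeds}

Let $\Gamma_+\coloneqq(0,\infty)^n$.

\begin{definition}
A \emph{speed} is a symmetric, 1-homogeneous function $\phi\in C^\infty(\Gamma_+)$ with $\partial\phi/\partial\kappa_i>0$ for each $i$. It is \emph{inverse-concave} if $(z_1,\dots,z_n)\mapsto\phi(z_1^{-1},\dots,z_n^{-1})^{-1}$ is concave.
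\end{definition}

We write $\phi(\kappa,\lambda)$ for $\phi(\kappa,\lambda,\dots,\lambda)$. With $q=\kappa/\lambda$, its partial derivatives are $\phi_\kappa=g'(q)$ and $\phi_\lambda=g(q)-qg'(q)$. Thus $g$ is increasing, $g(q)/q$ is decreasing, and $g(q)\le\phi_1q$ for $q\ge1$. We set $g_\infty\coloneqq\lim_{q\to\infty}g(q)\in(\phi_1,\infty]$.

Since $(\log g)'=\beta/q^2$, we have $g_\infty<\infty$ if $\beta$ is bounded. If $\beta\to c$, then $q(1-g(q)/g(\mu q))\to c(1-\mu^{-1})$. So any speed with exponent $c>1$ satisfies
\begin{equation}\label{eq:E}
\liminf_{q\to\infty}q\Big(1-\frac{g(q)}{g(\mu q)}\Big)>1\quad\text{for some }\mu>1\,.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:main}, assuming Theorems \ref{thm:main} and \ref{thm:none}]
If $\psi(0)>0$, then $g(\mu q)/g(q)\to\mu$, so $c=\infty$. If $\phi$ is inverse-concave, then $z\mapsto1/g(1/z)$ is concave. Its derivative is $(\beta/g)(1/z)$, so $\beta$ is increasing and $c=\sup\beta$. Finally, $\beta(1/s)=(\psi-s\psi')/(s\psi)$. If $\psi\in C^{2,\alpha}$ and $\psi(0)=0$, then $\psi'(0)=g_\infty>0$ and $\beta(1/s)=-\psi''(0)/(2\psi'(0))+O(s^\alpha)$.
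\end{proof}

\subsubsection{Examples}
For $(H_j/H_i)^{1/(j-i)}$ we have $c=\infty$ if $i=0$. If $i\ge1$, then $g^{j-i}$ is a multiple of $(q+\frac nj-1)/(q+\frac ni-1)$, so $\beta=\frac n{ij}+O(q^{-1})$. For the power mean $(\sum\kappa_i^a)^{1/a}$, $a\neq0$, we have $\beta=q^{1+a}/(q^a+n-1)$, so there is a pancake exactly when $a>-1$. The function $\psi$ of a power mean with $a>0$ is $C^2$ at $0$ only if $a=1$ or $a\ge2$.

\subsection{$O(n)$-invariance}

An $O(n)$-invariant hypersurface with positive principal curvatures is given by $|\hat x|=r(x)$, where $r$ is concave on an interval $[x_-,x_+]$ whose endpoints are the \emph{poles}. The outer normal of the profile curve is $(\sin\theta,\cos\theta)$, and we set
\[
p\coloneqq\tan\theta=-r_x\eqqcolon\sinh\xi\,,\qquad k\coloneqq\theta_x\,,\qquad P\coloneqq rp=-(r^2/2)_x\,.
\]
The principal curvatures are $\kappa=k\cos\theta$ and, with multiplicity $n-1$, $\lambda=\cos\theta/r$. Their ratio $q\coloneqq\kappa/\lambda=kr$ is smooth and equals $1$ at the poles. We also set
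\[
v\coloneqq\phi/\cos\theta=\phi(k,1/r)=g(q)/r\,,\qquad w\coloneqq\sigma/\cos\theta=r+xp\,,
\]
where $\sigma$ is the support function. As functions of $p$,
\[
w_p=x\,,\qquad r_p=-px_p\,,\qquad\frac1q=\frac{(1+p^2)x_p}{r}=\frac{x_\xi\cosh\xi}{r}\,.
\]

The \emph{tip} $\{p=0\}$, where $r=\ell$, separates the \emph{right face} $\{p>0\}$ from the \emph{left face}. If the hypersurface lies in the slab $\{|x|<\frac\pi2\}$, then concavity gives
\begin{equation}\label{eq:concave}
\ell-r\le\pi|p|\,.
\end{equation}
In that case we describe the right face by $u\coloneqq\frac\pi2-x\in(0,\pi)$. This is a convex increasing function of $r\in[0,\ell]$, with $u_r=1/p$. Under the flow,
\begin{equation}\label{eq:u}
u_t=\frac{g(q)u_r}{r}\,,\qquad q=\frac{ru_{rr}}{u_r(1+u_r^2)}\,.
\end{equation}
Statements about $u$ apply to the left face by reflection.

\subsection{$O(n)$-invariance and curvature flows}

Besides the maximum principle and Schauder theory, we use the following facts about linear uniformly parabolic equations with bounded measurable coefficients \cite[Chapters VI and VII]{Lieberman}. Solutions satisfy interior H\"older estimates, and non-negative solutions satisfy the Harnack inequality and are locally bounded by their $L^1$ norm. The constants depend only on the ellipticity and the bounds for the coefficients. This holds both in divergence form (De Giorgi--Nash--Moser) and in non-divergence form (Krylov--Safonov).

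\begin{lemma}\label{lem:evolution}
Consider an $O(n)$-invariant solution. In the variables $(x,t)$ we have $r_t=-v$, $p_t=v_x$, $P_x=q+(q-1)p^2$ and, for some smooth function $b$,
\begin{align}
q_t&=\cos^2\theta\,g'(q)q_{xx}+bq_x-2r^{-2}\sin^2\theta\,g(q)(q-1)\,,\label{eq:q}\\
P_t&=g'(q)\Big(\frac{P_{xx}}{1+p^2}-\frac{2q(q-1)P}{r^2}\Big)\,.\label{eq:P}
\end{align}
In the variables $(p,t)$ or $(\xi,t)$ we have $w_t=-v$ and
\begin{equation}\label{eq:x}
x_t=\frac{g}{r^2}\Big(\beta x_{\xi\xi}+\big(\beta-1+\tfrac\beta q\big)\tanh\xi\,x_\xi\Big)\,.
\end{equation}
Moreover, the operator
\[
\mathcal L\eta\coloneqq\eta_t-\frac g{r^2}\Big(\beta(1+p^2)\eta_{pp}+\big(1-\tfrac\beta q\big)(\eta-p\eta_p)\Big)
\]
satisfies $\mathcal Lv=\mathcal Lp=0$ and $\mathcal Lr=-2v+2k\phi_\kappa\cos^2\theta$.
\end{lemma}

\begin{proof}
The first identities follow from $r_t\cos\theta=-\phi$ and $p_x=k(1+p^2)$. For \eqref{eq:q}, differentiate
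\[
\theta_t=\cos^2\theta\,v_x=r^{-1}\cos^2\theta\,g'q_x+r^{-2}g\sin\theta\cos\theta
\]
and use $q_t=r\theta_{xt}-kv$. For \eqref{eq:P}, use $P_t=g(q)_x$ and $q=1+(P_x-1)/(1+p^2)$.

Next, $\sigma_t=-\phi$ reads $w_t=-\phi\big(\frac1{(1+p^2)w_{pp}},\frac1{w-pw_p}\big)$. Since $k^2\phi_\kappa=\beta g/r^2$ and $\phi_\lambda=(1-\beta/q)g$, the linearization of this equation is $\mathcal L$, which therefore annihilates $v$ and $p$. Differentiating the equation in $p$ gives
\[
x_t=k^2\phi_\kappa\big((1+p^2)x_{pp}+2px_p\big)-r^{-2}\phi_\lambda px_p\,,
\]
which is \eqref{eq:x}. Inserting this into $r_t=-v-px_t$ gives $\mathcal Lr=-v+k\phi_\kappa\cos2\theta-\phi_\lambda/r$, and we conclude with Euler's identity $v=k\phi_\kappa+\phi_\lambda/r$.
\end{proof}

\begin{lemma}\label{lem:preserved}
If $q\ge1$ initially, then this persists and $\max q$ is non-increasing. If, in addition, the solution is even in $x$ and $q$ is initially non-increasing in $|\theta|$, then this also persists.
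\end{lemma}

\begin{proof}
The first claims (cf.\ \cite{BLT,LR}) follow from \eqref{eq:q}, as $q=1$ at the poles. For the last, consider a positive maximum of $q(\theta_2,t)-q(\theta_1,t)$ over $0\le\theta_1\le\theta_2\le\frac\pi2$. Then $\theta_1<\theta_2<\frac\pi2$, and $q$ has a local maximum at $\theta_2$ and a local minimum at $\theta_1$ (by evenness if $\theta_1=0$). Both $r^{-2}\sin^2\theta$ and $g(q)(q-1)$ are larger at $\theta_2$ than at $\theta_1$. So \eqref{eq:q} makes the time derivative of the difference negative.
\end{proof}

Convergence to a round point is due to McCoy, Mofarreh and Wheeler \cite{MMW}. We include a proof because we need uniform estimates.

\begin{proposition}\label{prop:round}
A maximal $O(n)$-invariant solution with $1\le q\le Q$ at time $t_0$ contracts to a round point. Whenever $t-t_0\ge\delta\ell(t)^2$, it satisfies $\ell\lambda\ge C_0^{-1}$ and $\ell^{m+1}|\nabla^m\sff|\le C_m$, where $C_m=C_m(\phi,Q,\delta)$.
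\end{proposition}

\begin{proof}
By Lemma \ref{lem:preserved}, $1\le q\le Q$ throughout, so $\phi_1\le-\ell\ell'\le g(Q)$. On each face $r\lambda_r=\kappa-\lambda\ge0$, whence $\lambda\le1/\ell$ and $\kappa\le Q/\ell$. Since $P_x\ge1$, $\Omega_t$ lies in a ball of radius $\ell$.

Rescale so that $\ell(t)=1$. The solution is then covered by graphs of definite size with bounded gradient and Hessian. The time derivative of each graph function solves the linearized equation, which is uniformly parabolic as $1\le q\le Q$. This gives a $C^\alpha$ bound for $\phi$ and, since $\phi\ge\phi_1/\ell$ at the tip, a positive lower bound. Near a pole we have $\phi_1\lambda\ge\phi_1\lambda|_{r=0}=\phi|_{r=0}$, so
\[
0\le r\lambda_r=\kappa-\lambda\le C(\phi-\phi_1\lambda)\le C(\phi-\phi|_{r=0})\le Cr^\alpha\,.
\]
Away from the poles $\lambda$ is Lipschitz. Hence $\lambda$ is $C^\alpha$ in space. So is $\kappa$, being a Lipschitz function of $\phi$ and $\lambda$, and so is $\sff$, because $\kappa-\lambda\le Cr^\alpha$. Interpolation gives H\"older continuity in time, and Schauder theory gives the remaining estimates.

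The solution therefore exists until $\ell=0$, and its rescalings about the final point subconverge smoothly. On any limit, $\max q$ is constant in time. The strong maximum principle for \eqref{eq:q} forces $q\equiv1$, so the limit is the shrinking sphere.
\end{proof}

We need the following form of Sturm's theorem (cf.\ \cite{Angenent,Matano}).

\begin{lemma}\label{lem:Sturm}
Let $\sigma_1,\sigma_2$ be the support functions of two $O(n)$-invariant solutions on $[t_0,t_1]$. If $\sigma_1-\sigma_2$ takes an alternating sequence of signs at angles $\theta_1<\dots<\theta_m$ at time $t_1$, then it takes the same signs, in the same order, at time $t_0$.
\end{lemma}

\begin{proof}
The difference solves a linear parabolic equation on $S^n$. By the maximum principle, each $(\theta_i,t_1)$ is joined to $\{t=t_0\}$ by a path in $[-\frac\pi2,\frac\pi2]\times[t_0,t_1]$ along which the sign is constant. Consecutive paths are disjoint, so their endpoints have the same order.
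\end{proof}

\section{Existence}

\subsection{The approximating solutions}

For $R>0$, rotate a timeslice of the Angenent oval to obtain $\Sigma^R\coloneqq\{\cosh r=\cosh R\cos x,\ |x|<\frac\pi2\}$. On $\Sigma^R$ we have $\ell=R$ and $\cos\theta=\sinh r/\sinh R$, so that
\begin{equation}\label{eq:oval}
q=r\coth r\qquad\text{and}\qquad u=\arcsin\frac{\cosh r}{\cosh R}\le\pi e^{r-R}\,.
\end{equation}
The \emph{approximating solution} is the flow out of $\Sigma^R$. It is even in $x$ and contracts to a round point. By Lemma \ref{lem:preserved}, $q\ge1$, and $q$ attains its maximum at the tip. We write $\ell_R$ for its radius and $h_R\coloneqq x_+$.

\subsection{Displacement estimates}

In this subsection we consider any $O(n)$-invariant solution contained in the slab. For $0<a<1$, compare it with a wide Grim Reaper by setting
\[
L_a(t)\coloneqq\max_x\big(r(x,t)-a^{-1}\log\cos ax\big)\,,\qquad L\coloneqq L_{1/2}\,.
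\]
Then $\ell\le L_a\le\ell+C_a$, with $C_{1/2}\le1$. At a maximum point we have $\theta=ax$ and $k\ge a$. So $L_a$ is locally Lipschitz, and its left derivative satisfies
\begin{equation}\label{eq:L}
-L_a'\ge\phi(a,1/L_a)=g(aL_a)/L_a\,.
\end{equation}

The next lemma shows that the faces stay close to the walls of the slab.

\begin{lemma}\label{lem:barrier}
Let $\nu\ge1$, $\gamma\in(0,1]$, $\mu>1$ and $s_0\ge1$, and suppose that
\begin{equation}\label{eq:hyp}
g(s)\le\Big(1-\frac{\nu(1+\gamma)}s\Big)g(\mu s)\quad\text{for }s_0\le s\le\frac{L(t_0)}{2\mu}\,.
\end{equation}
Let $\Pi$ be a $C^1$ function with $\Pi(s)\ge8\mu s$ and $s\Pi'(s)\le\nu\Pi(s)$, and set
\[
\mathcal B\coloneqq\pi\Big(\frac{\Pi(L)}{L^2-r^2}\Big)^\gamma\,.
\]
If $u\le U_0+\mathcal B$ at time $t_0$, where $U_0\ge0$, then for $t\ge t_0$
\[
u\le U+\mathcal B\,,\qquad U(t)\coloneqq U_0+C\int_{L(t)}^{L(t_0)}\Big(\frac{\Pi(s)}{s^2}\Big)^\gamma\frac{ds}s\,,\qquad C=C(\nu,s_0)\,.
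\]
\end{lemma}

\begin{proof}
Increasing $U_0$ slightly, we may assume that the initial inequality is strict. Consider a first point of contact, and put $Z\coloneqq L^2-r^2$ and $s\coloneqq2(1+\gamma)L^2/Z$. Since $u<\pi$, we have $Z>\Pi(L)$. Hence $s\le L/(2\mu)$. Also $r<\ell$, because $L^2-\ell^2\le2L$.

At the point of contact, $u_r=\mathcal B_r=2\gamma r\mathcal B/Z$ and
\[
q\le r\mathcal B_{rr}/\mathcal B_r=1+2(1+\gamma)r^2/Z\le s\,.
\]
So \eqref{eq:u} gives $u_t\le2\gamma\mathcal Bg(s)/Z$. This also holds if $r=0$, where $u_t=\phi_1u_{rr}$. On the other hand,
\[
\mathcal B_t=\frac{2\gamma\mathcal B}Z(-LL')\Big(1-\frac{L\Pi'}\Pi\,\frac Z{2L^2}\Big)\ge\frac{2\gamma\mathcal B}Z(-LL')\Big(1-\frac{\nu(1+\gamma)}s\Big)\,,
\]
and $-LL'\ge g(L/2)\ge g(\mu s)$ by \eqref{eq:L}. If $s\ge s_0$, then \eqref{eq:hyp} gives $u_t\le\mathcal B_t$. If $s<s_0$, then $Z\ge L^2/s_0$ and
\[
u_t-\mathcal B_t\le\frac{2\mathcal B}Z(1+\nu)(-LL')\le2\pi(1+\nu)s_0^2\Big(\frac\Pi{L^2}\Big)^\gamma\frac{-L'}L\,.
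\]
For $C>2\pi(1+\nu)s_0^2$, both cases give $u_t<U'+\mathcal B_t$, which is impossible at a first contact.
\end{proof}

On $\Sigma^R$ we have $2L/(L^2-r^2)\ge1/(1+R-r)\ge e^{r-R}$. By \eqref{eq:oval}, the initial inequality of Lemma \ref{lem:barrier} therefore holds there with $U_0=0$, for any choice of the parameters.

\begin{corollary}\label{cor:width}
If \eqref{eq:E} holds, then $h_R\ge\frac\pi2-C\ell_R^{-\gamma}$, with $C$ and $\gamma>0$ independent of $R$.
\end{corollary}

\begin{proof}
By \eqref{eq:E}, condition \eqref{eq:hyp} holds for all $s\ge s_0$ with $\nu=1$ and $\gamma$ small. Take $\Pi(s)=8\mu s$ and evaluate at $r=0$.
\end{proof}

\subsection{The existence argument}

Condition \eqref{eq:E} implies that
\begin{equation}\label{eq:gap}
g(q)\le g_\infty-c_0/q\quad\text{for some $c_0>0$ and all $q\ge1$}\,.
\end{equation}
So the following theorem applies whenever \eqref{eq:E} holds.

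\begin{theorem}\label{thm:exist}
Suppose that \eqref{eq:gap} holds and that, along a sequence $R\to\infty$, $h_R\ge\frac\pi2-\omega(\ell_R)$ for a function $\omega$ with $\omega(s)\to0$ as $s\to\infty$. Then there is an $O(1)\times O(n)$-invariant pancake which contracts to a round point.
\end{theorem}

\begin{proof}
Choose $\ell_*\ge1$ so that $h_R\ge1$ whenever $\ell_R\ge\ell_*$, and shift time so that $\ell_R(0)=\ell_*$. The area $A\coloneqq\int r\,dx$ satisfies $h_R\ell_R\le A\le\pi\ell_R$ and $-A'=\int v\,dx\le\phi_1\int k\,dx=\pi\phi_1$. Hence
\[
\ell_*^2-2\phi_1t\le\ell_R(t)^2\le(\pi\ell_*-\pi\phi_1t)^2\quad\text{for }t\le0\,.
\]
In particular, the initial times tend to $-\infty$.

Fix $T>0$. We claim that $Q\coloneqq\max q(\cdot,-T)$ is bounded independently of $R$. On $J\coloneqq[-T-1,-T]$ we have $1\le\ell\le\Lambda=\Lambda(T)$. Since $\max q$ is non-increasing and is attained at the tip, we also have $-\ell\ell'\ge g(Q)$ on $J$. This proves the claim if $g_\infty=\infty$.

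Otherwise, put $\varepsilon\coloneqq g_\infty-g(Q)$ and $y\coloneqq w-\ell\ge0$, a function of $(p,t)$. Then $\ell-r=py_p-y\le py_p$. Wherever $py_p\le\frac12$, \eqref{eq:gap} gives
\[
y_t\ge-g_\infty\Big(\frac1r-\frac1\ell\Big)+\frac{c_0}{qr}-\frac\varepsilon\ell\ge\frac{c_0}{\Lambda^2}y_{pp}-2g_\infty py_p-\varepsilon\,.
\]
Moreover, $y\ge|p|h_R-\ell\ge1$ when $|p|=\Lambda+1$. Fix a smooth solution $z\ge0$ of $z_t=c_0\Lambda^{-2}z_{pp}-2g_\infty pz_p$ on $\{|p|\le\Lambda+1\}\times J$ which vanishes initially but not identically. Scale it so that $z\le1$ and $|pz_p|\le\frac12$. At an interior minimum of $y-z$ we have $py_p\le\frac12$, so the maximum principle gives $y+\varepsilon(t+T+1)\ge z$. As $y(0,t)=0$, we obtain $\varepsilon\ge z(0,-T)$, which is positive by the strong maximum principle. This proves the claim.

By Proposition \ref{prop:round}, a subsequence converges smoothly to a solution on $(-\infty,0]$ with positive principal curvatures. The limit satisfies $\ell\to\infty$ and $x_\pm\to\pm\frac\pi2$ as $t\to-\infty$, so it sweeps out the slab. It has $q\ge1$, so it continues until it contracts to a round point.
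\end{proof}

\section{Rough asymptotics}\label{sec:rough}

In this section we consider an arbitrary pancake for an arbitrary speed. No reflection symmetry is assumed. As $t\to-\infty$ we have $\ell\to\infty$ and $x_\pm\to\pm\frac\pi2$. From \eqref{eq:L} and $-\ell\ell'<g_\infty$ we obtain
\begin{equation}\label{eq:ell}
\lim_{t\to-\infty}\frac{\ell^2}{-2t}=g_\infty>\phi_1\,.
\end{equation}

\begin{lemma}\label{lem:q}
$q\ge1$.
\end{lemma}

\begin{proof}
Regard $\sigma$ as a function of $z=\sin\theta$. Then $\sigma_z=x-P$, and $\sigma_{zz}$ has the sign of $1-P_x$, that is, of $1-q$. Suppose that $q<1$ at some point at time $t_1$. The tangent line to $\sigma$ at that point has intercept $r/\cos\theta>0$. Raising it slightly, we find $R_1>0$ and $x_0\in\R$ such that $\sigma-R_1-x_0z$ takes the signs $+,-,+$. Comparing with the shrinking sphere of radius $R(t)=\sqrt{R_1^2+2\phi_1(t_1-t)}$, Lemma \ref{lem:Sturm} shows that $D\coloneqq\sigma-R(t)-x_0z$ takes these signs for all $t<t_1$.

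At a zero of $D$, both $r\cos\theta$ and $\ell\cos\theta$ equal $R(t)+O(1)$. By \eqref{eq:ell}, $|p|$ is then bounded below and $r\to\infty$ as $t\to-\infty$. So, for $t\ll0$, the derivative $D_z=x-x_0-rp$ has the sign of $-z$ at every zero of $D$. This excludes the pattern $+,-,+$.
\end{proof}

By Proposition \ref{prop:round}, the pancake contracts to a point. From now on we assume that this happens at time $0$, so that $\ell^2\le-2g_\infty t$.

\begin{lemma}\label{lem:fill}
As $t\to-\infty$, $r(x,t)/\ell(t)\to1$ locally uniformly in $|x|<\frac\pi2$. Equivalently, $u(\varsigma\ell(t),t)\to0$ on both faces for every $\varsigma\in(0,1)$.
\end{lemma}

\begin{proof}
Suppose first that $g_\infty=\infty$. Fix $\varsigma<1$ and $\Lambda>1$. Given $t$, choose $t_0<t$ with $\ell(t_0)=\Lambda\ell(t)$. By \eqref{eq:L}, $t-t_0=o(\ell(t)^2)$. Convexity gives $u(r,t_0)\le\pi/\Lambda+o(1)$ for $r\le\ell(t)$. It also gives $u_r\le\pi/((1-\varsigma)\ell(t))$ at $r=\varsigma\ell(t)$ throughout $[t_0,t]$. Since $q\ge1$, \eqref{eq:u} implies $u_t\le\phi_1u_{rr}$. Integrating over $[0,\varsigma\ell(t)]\times[t_0,t]$, we find that the mean of $u(\cdot,t)$ over $[0,\varsigma\ell(t)]$ is at most $\pi/\Lambda+o(1)$. As $\Lambda$ and $\varsigma$ are arbitrary and $u$ is increasing in $r$, the claim follows.

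Now let $g_\infty<\infty$ and put $W\coloneqq r^2/2$, so that $W_t=-g(q)$. If the claim fails, then there are $x_0\in(-\frac\pi2,\frac\pi2)$, a small $\varepsilon>0$ and a sequence of times $t_0\to-\infty$ with $W(x_0,t_0)\le(g_\infty-2\varepsilon)|t_0|$. After a reflection we may assume that $x_0$ belongs to the right face at these times. Choose $Q>1$ with $g(Q)\ge g_\infty-\varepsilon$, and set
\[
\overline W\coloneqq(g_\infty-2\varepsilon)|t_0|-g(Q)(t-t_0)+M|t_0|(\tfrac\pi2-x)^{\frac1{Q+1}}\,.
\]
If $M=M(x_0,Q,g_\infty)$ is large, then $W<\overline W$ at time $t_0$. The first two terms cancel at a time $t_1\le-\varepsilon|t_0|/g_\infty$.

At a first contact in $[t_0,t_1]$, put $N\coloneqq M|t_0|(Q+1)^{-2}(\frac\pi2-x)^{\frac1{Q+1}-2}$. Then $P_x\ge-\overline W_{xx}=QN$ and $p^2=\overline W_x^2/(2\overline W)\le N/2$. If $|t_0|$ is large, then $N>2$, so $q\ge P_x/(1+p^2)>Q$ and $W_t<\overline W_t$. This is impossible, and hence
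\[
W(x,t_1)\le M|t_0|(\tfrac\pi2-x)^{\frac1{Q+1}}\,.
\]
Since $W_t\le-\phi_1$, it follows that $M(\frac\pi2-x_+(t_1/2))^{\frac1{Q+1}}\ge\phi_1\varepsilon/(2g_\infty)$. This contradicts $x_+\to\frac\pi2$.
\end{proof}

\begin{corollary}\label{cor:radius}
Property (b) of Theorem \ref{thm:main} holds. Moreover, $V\coloneqq\phi(1,1/\ell)=g(\ell)/\ell$ satisfies $\int_{-\infty}^{-1}(V/\ell)\,dt=\infty$.
\end{corollary}

\begin{proof}
For $a<1$, \eqref{eq:L} gives $-L_a'\ge(a-o(1))V$. For $a>1$ and $t\ll0$, define $L_a$ as the \emph{minimum} of $r-a^{-1}\log\cos ax$ over $|x|<\frac\pi{2a}$. At a minimum point $k\le a$. So Lemma \ref{lem:fill} gives $L_a/\ell\to1$ and $-L_a'\le(a+o(1))V$. Integrating $(\log L_2)'$ proves the second claim.

The function $\mathcal T(s)\coloneqq\int_0^s\frac{z\,dz}{g(z)}$ satisfies $\mathcal T'(L_a)\sim1/V$. It also satisfies $\mathcal T(\mu s)\le\mu^2\mathcal T(s)$ for $\mu\ge1$, so $\mathcal T(L_a)\sim\mathcal T(\ell)$. Integrating $\mathcal T(L_a)'$ and letting $a\to1$ from both sides proves (b).
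\end{proof}

\section{Displacement estimates and unique asymptotics}

We now prove that every pancake has property (c).

\begin{theorem}\label{thm:rim}
If $\phi$ has exponent $c>1$, then $x(\cdot,t)\to x_c$ uniformly as $t\to-\infty$ on any pancake.
\end{theorem}

The main step is to show that, for some $C$ and $\gamma>0$, both faces satisfy
\begin{equation}\label{eq:tight}
u\le C(\ell-r)^{-\gamma}\quad\text{for }t\ll0\,.
\end{equation}
This bounds $\ell-r$ locally uniformly in $|x|<\frac\pi2$ as $t\to-\infty$, and hence, by concavity, it bounds $|p|$ in the same sense.

\subsection{Infinite exponent}

\begin{lemma}
If $c=\infty$, then \eqref{eq:tight} holds.
\end{lemma}

\begin{proof}
Condition \eqref{eq:hyp} holds for all large $s$ with $\nu=3$, $\gamma=1$ and $\mu=2$. Given $\eta\in(0,1)$, take $\Pi(s)=16s+\eta s^3/L(t_0)$. At time $t_0\ll0$ we have $u\le\eta$ where $r^2\le(1-\eta)L^2$, by Lemma \ref{lem:fill}, and $\mathcal B\ge\pi$ elsewhere. So Lemma \ref{lem:barrier} applies with $U_0=\eta$, and $U\le\eta+C(16/L+\eta)$. Letting $t_0\to-\infty$ and then $\eta\to0$ gives $u\le C/L+16\pi/(L-r)$.
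\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rim} when $c=\infty$]
Here $x_c(\theta)=\theta$. Fix $\varepsilon\in(0,1)$ and work in the variables $(x,t)$. Set $D\coloneqq(x-\varepsilon-\theta)_+$ and $I\coloneqq\{D>0\}$. By reflection, it suffices to prove that $\max D\to0$.

On $I$ we have $x>\varepsilon-\frac\pi2$ and $\theta<\frac\pi2-\varepsilon$. So, for $t\ll0$, $I$ is compactly contained in $(x_-,x_+)$. By \eqref{eq:tight} and \eqref{eq:concave}, $|p|$ and $\ell-r$ are at most $C_\varepsilon$ on $I$. Consider
\[
\mathcal E(t)\coloneqq\int_{x_-}^{x_+}\int_{p(x,t)}^\infty(x-\varepsilon-\arctan s)_+\,ds\,dx\,.
\]
The inner integral lies between $D^2/2$ and $C_\varepsilon D$, and $D_x\le1$. Thus
\[
\tfrac16(\max D)^3\le\mathcal E\le C_\varepsilon\max D\,.
\]
Since $p_t=v_x$ and $\int_I(1-k)\,dx=\int D_x\,dx=0$,
\begin{align*}
\mathcal E'&=-\int Dv_x\,dx=\int_I(1-k)(v-V)\,dx\\
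&=\int_I(1-k)\big(\phi(k,\tfrac1r)-\phi(1,\tfrac1r)\big)dx+\int_I(1-k)\big(\phi(1,\tfrac1r)-V\big)dx\,.
\end{align*}
The last integral is at most $C_\varepsilon V/\ell$, because $0\le\phi(1,\frac1r)-V\le V(\ell-r)/r$. The preceding integrand is non-positive.

Suppose that $\mathcal E\ge e_0>0$. Then $\int_I(1-k)_+\,dx\ge\max D\ge2\pi\eta$ for some $\eta=\eta(\varepsilon,e_0)>0$. So $k\le1-\eta$ on a subset of $I$ of measure at least $\pi\eta$. On this subset the first integrand is at most
\[
-\eta\,\frac{g(r)-g((1-\eta)r)}r\le-\eta\,\frac V\ell\,r\Big(1-\frac{g((1-\eta)r)}{g(r)}\Big)\,,
\]
and $r(1-g((1-\eta)r)/g(r))\to\infty$ because $c=\infty$. Hence, for $t\ll0$, we have $\mathcal E'\le-V/\ell$ whenever $\mathcal E\ge e_0$. As $\mathcal E$ is bounded, Corollary \ref{cor:radius} forces $\mathcal E\le e_0$ for $t\ll0$. Thus $\mathcal E\to0$.
\end{proof}

\subsection{Finite exponent}

If $\beta$ is bounded, we may rescale time so that $g_\infty=1$. We then set
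\[
\varrho\coloneqq\sqrt{-2t}\,,\qquad\tau\coloneqq-\log\varrho\,,\qquad G\coloneqq g(q)\varrho^2/r^2\,,
\]
so that $\partial_\tau=\varrho^2\partial_t$ and \eqref{eq:x} becomes
\begin{equation}\label{eq:xtau}
x_\tau=ax_{\xi\xi}+bx_\xi\,,\qquad a\coloneqq G\beta\,,\quad b\coloneqq G\big(\beta-1+\tfrac\beta q\big)\tanh\xi\,.
\end{equation}
By \eqref{eq:concave} and \eqref{eq:ell},
\begin{equation}\label{eq:G}
r\ge\varrho/2\quad\text{and}\quad\phi_1\le G\le4\qquad\text{where }\cosh\xi\le\varrho/10\text{ and }t\ll0\,.
\end{equation}
Since $1-g(q)\le C/q$, \eqref{eq:L} gives $-LL'\ge1-C/\varrho$. Integrating, we obtain
\begin{equation}\label{eq:rho}
0\le\varrho-\ell\le C\quad\text{for }t\ll0\,.
\end{equation}
For the rest of this section we assume that $1<c<\infty$.

\begin{lemma}\label{lem:m}
Where $\cosh\xi\le\varrho/30$ and $t\ll0$, we have $x_\xi\le C$ and $1/q\le C\cosh\xi/\varrho$. Moreover, $x_\xi\to0$ along any sequence of points with $\xi\to\infty$ and $\cosh\xi/\varrho\to0$.
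\end{lemma}

\begin{proof}
The function $m\coloneqq x_\xi$ is positive, solves $m_\tau=(am_\xi+bm)_\xi$, and has $\int m\,d\xi\le\pi$. As $\beta$ lies between positive constants on $[1,\infty)$, the equation is uniformly parabolic with bounded coefficients in the region \eqref{eq:G}. So $m$ is bounded and uniformly H\"older continuous in the smaller region. The bound for $1/q=m\cosh\xi/r$ follows.

Along a sequence as in the statement, $q\to\infty$ and $r/\varrho\to1$, so $a\to c$ and $b\to c-1$, uniformly on backward parabolic cylinders of any fixed size. After recentring, $m$ subconverges to a bounded ancient solution of $m_\tau=cm_{\xi\xi}+(c-1)m_\xi$ on $\R$ with $m\ge0$ and $\int m\,d\xi\le\pi$. By the heat kernel representation, the limit is at most $\pi/\sqrt{4\pi cs}$ for every $s>0$, so it vanishes.
\end{proof}

On the right face, consider
\[
S\coloneqq\frac{\varrho^2v-r}p\,.
\]
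Its significance is that, for fixed $\varsigma$,
\begin{equation}\label{eq:flux}
\frac d{d\tau}u(\varsigma\varrho,t)=\varrho^2u_t-ru_r=S\,.
\end{equation}

\begin{lemma}\label{lem:S}
With $\gamma\coloneqq\frac12(1-\frac1c)$, we have $S\le C(p^{-\gamma}+\varrho^{-\gamma})$ for $p\ge1$ and $t\ll0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a soft bound.} Put $Z\coloneqq(\varrho^2-r^2)/2\ge0$. Since $g\le1$, we have $S\le2Z/P$. Where $p>0$ and \eqref{eq:G} applies, \eqref{eq:rho} then gives
\begin{equation}\label{eq:Sbound}
S\le\frac{3(\varrho-r)}p\le\frac3p\Big(C+\int_0^\xi x_\xi(\xi',t)\sinh\xi'\,d\xi'\Big)\,.
\end{equation}
In particular, $S\le C_1$ for $1\le p\le\varrho/20$ and $t\ll0$.

We claim that $\limsup S\le0$ along any sequence with $p\to\infty$ and $t\to-\infty$. If $p/\varrho\to0$, this follows from \eqref{eq:Sbound} and Lemma \ref{lem:m}. Suppose instead that $p\ge\delta\varrho$ for some $\delta\le1/20$. As $P$ is increasing in $x$, \eqref{eq:G} gives $P\ge\delta\varrho^2/2$. Since $Z_x=P$, for any $x_0\in(0,\frac\pi2)$ we have
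\[
Z/P\le Z(x_0,t)/P+\tfrac\pi2-x_0\,.
\]
By Lemma \ref{lem:fill}, $Z(x_0,t)=o(\varrho^2)$. Letting $x_0\to\frac\pi2$ proves the claim.

\emph{Step 2: a supersolution.} By Lemma \ref{lem:evolution}, $\mathcal L(\varrho^2v-r)=-2k\phi_\kappa\cos^2\theta\le0$ and $\mathcal Lp=0$. Hence $\mathscr MS\le0$, where
\[
\mathscr M\coloneqq\partial_\tau-G\beta(1+p^{-2})(p^2\partial_p^2+2p\partial_p)+G\big(1-\tfrac\beta q\big)p\partial_p\,.
\]
The maximum principle for $\mathscr M$ holds on the spherical cap $\{p\ge1\}$, pole included. Indeed, $S=(\varrho^2\phi-r\cos\theta)/\sin\theta$ is smooth there, and $\mathscr M$ is the linearization of $\sigma_t=-\phi$ on $S^n$, conjugated by its positive solution $\sin\theta$ and multiplied by $\varrho^2$.

By Lemma \ref{lem:m}, we can fix $\delta\le1/100$ so small that, for $1\le p\le2\delta\varrho$ and $t\ll0$, the quantities $G\beta$ and $G(1-\beta/q)$ are as close to $c$ and $1$ as we wish. As $(1-\gamma)c-1=\frac{c-1}2$, in that region
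\[
\mathscr Mp^{-\gamma}=\gamma p^{-\gamma}\Big((1-\gamma)G\beta(1+p^{-2})-G\big(1-\tfrac\beta q\big)\Big)\ge\gamma\,\frac{c-1}4\,p^{-\gamma}\,.
\]
Let $\chi\ge0$ be smooth, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$, and set
\[
\Psi\coloneqq\chi(p/\varrho)p^{-\gamma}+\Lambda\varrho^{-\gamma}\,.
\]
The terms of $\mathscr M\Psi$ involving derivatives of $\chi$ are $O(\varrho^{-\gamma})$, while $\mathscr M\varrho^{-\gamma}=\gamma\varrho^{-\gamma}$. So, if $\Lambda$ is large, there are $\omega>0$ and $\tau_*$ such that $\mathscr M\Psi\ge\omega\Psi$ for $p\ge1$ and $\tau\le\tau_*$. We may also assume that $S\le C_1\Psi$ at $p=1$ for $\tau\le\tau_*$.

\emph{Step 3: comparison.} Given $\varepsilon>0$, Step 1 provides $C_\varepsilon$ such that $S\le\varepsilon+C_\varepsilon\Psi$ on $\{p\ge1\}$ at every sufficiently negative time $\tau_0$. The maximum principle gives
\[
S\le\varepsilon+\big(C_1+C_\varepsilon e^{-\omega(\tau-\tau_0)}\big)\Psi\quad\text{for }\tau_0\le\tau\le\tau_*\,.
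\]
Now let $\tau_0\to-\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{corollary}
If $1<c<\infty$, then \eqref{eq:tight} holds.
\end{corollary}

\begin{proof}
Fix $t_1\ll0$, write $\varrho_1\coloneqq\varrho(t_1)$, and let $d_0\le d<\varrho_1$, where $d_0$ is a large constant. For $t\le t_1$, follow the point $r=\varsigma\varrho$ with $\varsigma\coloneqq1-d/\varrho_1$. By \eqref{eq:concave} and \eqref{eq:rho}, it satisfies $p\ge d\varrho/(2\pi\varrho_1)\ge1$. By Lemma \ref{lem:fill}, $u(\varsigma\varrho,t)\to0$ as $t\to-\infty$. So \eqref{eq:flux} and Lemma \ref{lem:S} give
\[
u(\varrho_1-d,t_1)=\int_{-\infty}^{\tau(t_1)}S\,d\tau\le C(d^{-\gamma}+\varrho_1^{-\gamma})\le Cd^{-\gamma}\,.
\]
This proves \eqref{eq:tight} where $\varrho-r\ge d_0$. Elsewhere it follows from $u<\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rim} when $c<\infty$]
As a function of $\xi$, $x_c$ solves $cx_{\xi\xi}+(c-1)\tanh\xi\,x_\xi=0$. Given $\varepsilon>0$, \eqref{eq:tight} provides $\Xi$ such that $|x-x_c|\le\varepsilon$ for $|\xi|\ge\Xi$ and $t\ll0$.

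On $[-\Xi,\Xi]$, Lemma \ref{lem:m} shows that $a\to c$ and $b\to(c-1)\tanh\xi$ uniformly. So, for any $\eta>0$ and $t\ll0$,
\[
|(\partial_\tau-a\partial_\xi^2-b\partial_\xi)(x-x_c)|\le\eta\,.
\]
Choose $\Theta(\xi)\ge1$, of the form $C-C'e^{K\xi}$, with $a\Theta''+b\Theta'\le-1$ on $[-\Xi,\Xi]$ for $t\ll0$. Put $\omega\coloneqq1/\max\Theta$. The maximum principle gives
\[
|x-x_c|\le\varepsilon+(\eta+\pi e^{-\omega(\tau-\tau_0)})\Theta\quad\text{for }\tau_0\le\tau\ll0\,.
\]
Letting $\tau_0\to-\infty$, we find $\limsup_{t\to-\infty}\max|x-x_c|\le\varepsilon+\eta\max\Theta$. Now let $\eta\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and (a) follow from Corollary \ref{cor:width} and Theorem \ref{thm:exist}. Properties (b) and (c) are Corollary \ref{cor:radius} and Theorem \ref{thm:rim}.

Let $\{\partial\Omega^1_t\}$ and $\{\partial\Omega^2_t\}$ be pancakes which become extinct at time $0$. Fix $s\in\R$ and $\varepsilon\ne0$, and consider
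\[
D\coloneqq w_1(p,t)-w_2(p,t+s)-\varepsilon p\,.
\]
Then $D\cos\theta$ is the difference of the support functions of two solutions, the second of which has been translated by $\varepsilon$ along the axis. By Theorem \ref{thm:rim}, $D_p=x_1-x_2-\varepsilon$ has the sign of $-\varepsilon$ everywhere once $t\ll0$. By Lemma \ref{lem:Sturm}, $D$ therefore never takes the signs $-,+$ if $\varepsilon>0$, and never takes the signs $+,-$ if $\varepsilon<0$.

Letting $\varepsilon\to0$ from both sides, we see that $\sigma_1(\cdot,t)-\sigma_2(\cdot,t')$ does not change sign, for any $t,t'<0$. Given $t$, choose $t'$ so that this difference has mean zero on $S^n$. Then $\Omega^1_t=\Omega^2_{t'}$. Since the extinction times agree, $t'=t$.
\end{proof}

\section{Non-existence and the borderline case}

\subsection{Non-existence}

\begin{proof}[Proof of the first part of Theorem \ref{thm:none}]
Suppose that $\beta\le1+Cq^{-\alpha}$ for $q\ge1$, where $\alpha\le1$, and that there is a pancake. As $\beta$ is bounded, we may normalize $g_\infty=1$ and use \eqref{eq:xtau} and \eqref{eq:G}. We shall contradict Lemma \ref{lem:fill}. Twice we use the following observation: a function on $(-\infty,t_1]$ which is bounded above, and decreases at a definite rate whenever it is positive, is non-positive.

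\emph{Step 1: the position of the tip.} After a reflection, the tip lies in $\{x\le0\}$ at a sequence of times tending to $-\infty$. At those times $w(p)-w(-p)=\int_{-p}^px\,dp'\le\frac\pi2p$ for $p\ge0$. In other words,
\[
\sigma(\theta,t)\le\sigma(-\theta,t)+\tfrac\pi2\sin\theta\quad\text{for }\theta\ge0\,.
\]
The right side is the support function of a reflected solution, and equality holds at $\theta=0$. So the maximum principle on the hemisphere preserves the inequality; this is Alexandrov's reflection principle. Differentiating at $\theta=0$, we find that the tip lies in $\{x\le\frac\pi4\}$ at all times.

\emph{Step 2: small slopes.} We claim that $x\le\frac\pi4+\sqrt{10p}$ for $p\ge0$ whenever $\ell\ge1$. Fix such a time $t_1$ and put $\varepsilon^{-2}\coloneqq\ell(t_1)/10$. For $t\le t_1$, consider a positive maximum of $x-\frac\pi4-\varepsilon\sqrt P$ over $\{P\ge0\}$. There $0<P\le\varepsilon^{-2}\le\ell/10$. As $\ell^2-r^2\le2\pi P$, we have $r\ge\ell/2$ and $p\le\frac15$. Moreover,
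\[
1\le q\le P_x=2\sqrt P/\varepsilon\le2\varepsilon^{-2}\qquad\text{and}\qquad P_{xx}\ge\frac{P_x^2}{2P}\,.
\]
Since $q(q-1)(1+p^2)\le P_x^2$, \eqref{eq:P} gives
\[
P_t\ge\frac{g'(q)P_x^2}{2P(1+p^2)}(1-4p^2)\,.
\]
So the time derivative $-P_t/P_x$ of our function is bounded above by a negative constant depending only on $\varepsilon$ and $\phi$. Hence there is no positive maximum. As $\varepsilon^2P\le10p$ at time $t_1$, the claim follows.

\emph{Step 3: large slopes.} By Step 2, there is $\xi_0>0$ such that $x(\xi_0,t)\le\frac{5\pi}{16}$ for $t\ll0$. Put $\zeta\coloneqq e^\xi/\varrho=e^{\xi+\tau}$ and $Y\coloneqq(\zeta/\delta)^\gamma$, where $\gamma\le\min\{\alpha,\frac12\}$ and $\delta\le\frac1{10}$ are to be chosen. For small $\varepsilon>0$, consider a positive maximum of
\[
x-\tfrac{5\pi}{16}-Y-\varepsilon\log(1+\xi)\quad\text{over }\{\xi\ge\xi_0\}\,.
\]
There $\xi_0<\xi\le e^{1/\varepsilon}$ and $Y<1$. So $\zeta<\delta$, and \eqref{eq:G} applies. Also
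\[
x_\xi=\gamma Y+\frac\varepsilon{1+\xi}\le1\qquad\text{and}\qquad x_{\xi\xi}\le\gamma^2Y-\frac\varepsilon{(1+\xi)^2}\,.
\]
Hence $1/q\le2\zeta$, and $E\coloneqq\beta-1+\beta/q$ satisfies $E\le C\zeta^\alpha$. By \eqref{eq:xtau},
\[
x_\tau\le C(\gamma+\delta^\alpha)\gamma Y+\varepsilon G\Big(\frac{E\tanh\xi}{1+\xi}-\frac\beta{(1+\xi)^2}\Big)\,.
\]
Fix $\gamma$ and $\delta$ so that the first term is at most $\gamma Y/2$. If $\beta\ge\frac14$, the second term is at most $C\varepsilon Y-\frac14\varepsilon\phi_1(1+\xi)^{-2}$, since $\zeta^\alpha\le Y$. If $\beta<\frac14$, then $E\le-\frac12$, and the second term is at most $-\frac12\varepsilon\phi_1\tanh\xi_0/(1+\xi)$.

Now $Y_\tau=\gamma Y$. So, once $C\varepsilon\le\gamma/2$, the difference $x_\tau-Y_\tau$ is bounded above by a negative constant depending on $\varepsilon$. Thus there is no positive maximum for $t\le t_*$, where $t_*$ is independent of $\varepsilon$. Letting $\varepsilon\to0$ gives $x\le\frac{5\pi}{16}+Y$ for $\xi\ge\xi_0$.

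At $x=\frac{3\pi}8$ we therefore have $Y\ge\frac\pi{16}$, and so $p\ge\delta'\varrho$ for some fixed $\delta'>0$. By concavity, $r(\frac{7\pi}{16},t)\le\ell-\frac\pi{16}\delta'\varrho$. This contradicts Lemma \ref{lem:fill}.
\end{proof}

\subsection{A pancake with exponent one}

\begin{proof}[Proof of the second part of Theorem \ref{thm:none}]
Let $n=2$ and $\gamma_j\coloneqq10^{-j}$, $j\ge1$. Given a sequence $2<Q_1<Q_2<\cdots$ tending to infinity, choose a smooth function $\beta$ on $[1,\infty)$ such that $0<\beta<q$, $\beta=q^2/(1+q)$ near $q=1$, $\beta$ is non-increasing on $[2,\infty)$, and $\beta(Q_{j+1})=1+3\gamma_j$. Define $g$ by $g(1)=2$ and $(\log g)'=\beta/q^2$. The symmetric function given by $\phi(\kappa_1,\kappa_2)=\kappa_2g(\kappa_1/\kappa_2)$ for $\kappa_1\ge\kappa_2$ equals $\kappa_1+\kappa_2$ near the diagonal. It is therefore a speed. It has exponent $1$ and satisfies \eqref{eq:gap}.

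For $2\le s\le Q_{j+1}/\mu$ we have $g(s)/g(\mu s)\le\exp(-(1+3\gamma_j)(1-\mu^{-1})/s)$. Since $(1+\gamma_j)^2<1+3\gamma_j$, there are $\mu_j$ and $s_j$, \emph{independent of the sequence} $(Q_i)$, such that \eqref{eq:hyp} holds with $(\nu,\gamma,\mu,s_0)=(1+\gamma_j,\gamma_j,\mu_j,s_j)$ whenever $L(t_0)\le Q_{j+1}$. Let $C_j$ be the constant of Lemma \ref{lem:barrier}, put $K_j\coloneqq8\mu_j$, and write
\[
\mathcal B_j[K]\coloneqq\pi\Big(\frac{KL}{L^2-r^2}\Big)^{\gamma_j}\,.
\]
Choose $K_j'$ so large that $\min\{\pi,\mathcal B_{j+1}[2K_{j+1}]\}\le2^{-j}+\mathcal B_j[K_j']$. Now fix the $Q_j$, growing so fast that
\[
K_j'\Big(\frac{Q_j}{Q_{j+1}}\Big)^{\gamma_j}\le K_j\qquad\text{and}\qquad\Big(\pi+\frac{C_j}{\gamma_j}\Big)\Big(\frac{K_j+K_j'}{Q_j}\Big)^{\gamma_j}\le2^{-j}\,.
\]

Suppose that $u\le U+\mathcal B_{j+1}[2K_{j+1}]$ when $L=Q_{j+1}$, with $U\ge0$. Apply Lemma \ref{lem:barrier} with $U_0=U+2^{-j}$ and $\Pi(s)=K_js+K_j's(s/Q_{j+1})^{\gamma_j}$. It gives $u(0,t)\le U+2^{1-j}$ while $Q_j\le L\le Q_{j+1}$, and $u\le U+2^{1-j}+\mathcal B_j[2K_j]$ when $L=Q_j$.

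For each $J$, start this induction, with $U=0$, from an approximating solution which initially has $L=Q_{J+1}$. We obtain $h_R\ge\frac\pi2-2^{2-j}$ whenever $L\ge Q_j$, independently of $J$. Theorem \ref{thm:exist} now provides a pancake.
\end{proof}

\end{document}
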